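\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\ \rule{1.5mm}{1.5mm}\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathbf{G}}

\begin{document}

\begin{center}
{\LARGE\textbf{Closed symplectic manifolds as algebraic leaves of polynomial Poisson brackets}}\vspace*{8mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that every closed connected symplectic manifold is a symplectic leaf of a polynomial Poisson bracket of degree at most $7$ on a Euclidean space. The bracket has rational coefficients and the leaf is a nonsingular algebraic set. This gives a symplectic version of the Nash--Tognoli theorem. For surfaces, the optimal bound on the degree is $3$.\vspace*{1mm}\\
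\textbf{Keywords: } real algebraic set, symplectic manifold, polynomial Poisson bracket, coadjoint orbit, approximation.\vspace*{1mm}\\
\textbf{MSC: } 14P05, 14P25, 53D05, 53D17
\end{abstract}

\section{Introduction}

By the theorem of Nash and Tognoli, every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set (see \cite{Na}, \cite{To}; cf. \cite{AK}, \cite{BCR}, and \cite{Ba} for the optimal embedding dimension). One may ask which geometric structures can be made algebraic together with the manifold. This paper deals with symplectic structures.

The classical algebraic examples of symplectic manifolds are the coadjoint orbits of compact Lie groups. They are algebraic in a strong sense: each of them is a symplectic leaf of a linear Poisson bracket defined on the whole ambient vector space. Leaves of linear brackets are homogeneous, so very few closed symplectic manifolds are obtained in this way.

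Several general realization theorems are known. Tischler \cite{Ti} and Gromov \cite{Gr} proved that a closed manifold with an integral symplectic form has a symplectic embedding in a complex projective space. Gotay and Tuynman \cite{GT} obtained symplectic manifolds as reductions of the standard $\R^{2N}$. Donato and Iglesias-Zemmour \cite{DI} represented every symplectic manifold as a coadjoint orbit of an infinite-dimensional diffeological group. All these constructions are of class $\mathcal{C}^{\infty}$. Kutzschebauch and Loose \cite{KL} showed that every symplectic manifold has a real analytic model. Algebraic models are relevant to the quantization scheme of Gukov and Witten \cite{GW}, which starts from a holomorphic symplectic complexification of the phase space.

These results leave the following question open. Is every closed connected symplectic manifold an algebraic leaf of a polynomial Poisson bracket on a finite-dimensional vector space? We prove that it is, and that the degree of the bracket can be bounded by an absolute constant. We have not found in the literature an earlier answer, even without a bound on the degree.\vspace*{2mm}

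\noindent\textbf{Definition} A Poisson bracket on $\R^N$ is \textit{polynomial of degree at most $d$} if the brackets $\{x_i,x_j\}$ of the coordinate functions are polynomials of degree at most $d$. An \textit{algebraic leaf} is a symplectic leaf which is a nonsingular algebraic subset of $\R^N$.

\begin{theorem}\label{main}
Every closed connected symplectic manifold is symplectomorphic to an algebraic leaf of a polynomial Poisson bracket of degree at most $7$, with rational coefficients, on some $\R^N$.
\end{theorem}

The Jacobi identity is required on all of $\R^N$, not only along the leaf. No integrality condition is imposed on the symplectic form. By a theorem of Gompf \cite{Go}, it follows that every finitely presented group is the fundamental group of a compact leaf of a bracket of degree at most $7$. Another consequence is the existence of algebraic complexifications.

\begin{corollary}\label{complex}
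For every closed connected symplectic manifold $(M,\omega)$ there are a smooth affine variety $Y$ over $\R$ and an algebraic $2$-form $\Omega$ on $Y$, closed and nondegenerate at every complex point, such that $(Y(\R),\Omega)$ is symplectomorphic to $(M,\omega)$.
\end{corollary}

We do not determine the least number that can replace $7$ in Theorem \ref{main}. The next result shows that it is at least $3$ and settles the case of surfaces.

\begin{proposition}\label{surfaces}
Every closed connected symplectic surface is symplectomorphic to an algebraic leaf of a polynomial Poisson bracket of degree at most $3$. A closed surface of genus at least $12$ is not an algebraic leaf of any polynomial Poisson bracket of degree at most $2$.
\end{proposition}

The proof of Theorem \ref{main} has two parts. We show that every closed connected symplectic manifold is the transverse intersection of a coadjoint orbit of a finite-dimensional Lie algebra $\g$ with a linear subspace of $\g^*$ (Theorem \ref{section}). Such an intersection is a leaf of a Dirac bracket \cite{Di}. The coefficients of a Dirac bracket are rational functions, and multiplication by their common denominator generally destroys the Jacobi identity. We therefore introduce a polynomial bracket on $\g^*\times\Lambda^2\g$ which contains all these Dirac brackets as Poisson submanifolds.

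Section \ref{prelim} contains the construction of this bracket and auxiliary facts on Grassmannians and algebraic equations. Theorem \ref{main} and Corollary \ref{complex} are proved in Section \ref{proofmain}, and Proposition \ref{surfaces} in Section \ref{proofsurf}.

\section{Preliminaries}\label{prelim}

We refer to \cite{BCR} for real algebraic sets and to \cite{CFM} for Poisson manifolds. Let $A=(\{x_i,x_j\})$ be the matrix of a Poisson bracket on an open subset of $\R^m$. The tangent space at $x$ to the leaf through $x$ is the image of $A(x)$, and the symplectic form $\sigma$ of the leaf is given by
$$\sigma(A(x)\xi,A(x)\xi')=\xi^{t}A(x)\xi'.$$
Suppose that $V$ is a compact connected submanifold with $T_xV=\operatorname{im}A(x)$ for every $x\in V$. Then $V$ is open and closed in a leaf, so it is a leaf.

We will use the following theorem of Moser \cite{Mo}.

\begin{theorem}\label{moser}
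Let $\omega_t$, $t\in[0,1]$, be a smooth path of cohomologous symplectic forms on a closed manifold $M$. Then $(M,\omega_0)$ and $(M,\omega_1)$ are symplectomorphic.
\end{theorem}

We also need the version of the Nash--Tognoli theorem for maps (see \cite{AK}, Lemma 2.7.1 and Theorem 2.8.4; cf. \cite{BT}).

\begin{theorem}\label{ak}
Let $W$ be a compact nonsingular real algebraic set such that $H_*(W;\mathbf{Z}/2)$ is generated by the classes of algebraic subsets. Let $f:M\to W$ be a smooth map from a closed manifold. Then there are a nonsingular algebraic set $V\subset W\times\R^p$, for some $p$, and a diffeomorphism $M\to V$ whose composition with the projection to $W$ is homotopic to $f$.
\end{theorem}

We now define the brackets which appear in Theorem \ref{main}. Let $\g$ be a real Lie algebra of even dimension $m$ with a fixed basis. Let $x_1,\ldots,x_m$ be the corresponding coordinates on $\g^*$, and let
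$$A(x)=x_1A_1+\ldots+x_mA_m$$
be the matrix of the Lie--Poisson bracket. The $A_k$ are constant skew-symmetric matrices, and the leaves are the coadjoint orbits. We identify $\Lambda^2\g$ with the space of skew-symmetric $m\times m$ matrices $T$.\vspace*{2mm}

\noindent\textbf{Definition} Let $D_1,\ldots,D_m$ be the vector fields on $\g^*\times\Lambda^2\g$ given by
$$D_kx_i=\delta_{ki},\qquad D_kT=-TA_kT.$$
Put $P=A-ATA$, and for smooth functions $f,g$ on $\g^*\times\Lambda^2\g$ set
$$\{f,g\}_{\g}=\sum_{i,j=1}^mP_{ij}\,D_if\,D_jg.$$

The matrices $TA_kT$ and $P$ are skew-symmetric, so this is a well defined skew-symmetric biderivation.

\begin{lemma}\label{jacobi}
The operation $\{\cdot,\cdot\}_{\g}$ is a polynomial Poisson bracket of degree at most $7$. If the structure constants of $\g$ are rational, then so are its coefficients.
\end{lemma}
\proof The entries of $P$ have degree at most $3$ and the components of every $D_k$ have degree at most $2$. This gives the bound on the degree. The claim about coefficients is clear.

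The Jacobi identity is polynomial, so it is enough to verify it on a nonempty open set. Consider the set where both $T$ and
$$C=T^{-1}-A(x)$$
are invertible. It is nonempty because $m$ is even and $A(0)=0$. On this set $(x,C)$ is a system of coordinates, and
$$D_kC=-T^{-1}(D_kT)T^{-1}-A_k=0.$$
Hence $D_k=\partial/\partial x_k$ in these coordinates. It remains to check that, for fixed $C$, the matrix $P$ defines a Poisson bracket in the variables $x$.

Put $B=C^{-1}$. The matrix $I+BA=BT^{-1}$ is invertible, and we denote its inverse by $Q$. Since $A$ and $B$ are skew-symmetric,
$$Q^t=(I+AB)^{-1}=I-AQB.$$
Moreover,
$$P=A-A(A+C)^{-1}A=A(A+C)^{-1}C=AQ=Q^tA.$$
Thus $P$ is the gauge transformation of $A$ by a constant $2$-form, in the sense of \v{S}evera and Weinstein \cite{SW}. We check directly that it is Poisson. We have
$$\frac{\partial P}{\partial x_k}=A_kQ-AQBA_kQ=Q^tA_kQ,$$
and therefore
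$$\sum_kP_{ik}\frac{\partial P_{jl}}{\partial x_k}=\sum_{a,b,c}Q_{ai}Q_{bj}Q_{cl}\sum_kA_{ak}\frac{\partial A_{bc}}{\partial x_k}.$$
The sum of the right-hand sides over the cyclic permutations of $(i,j,l)$ is zero by the Jacobi identity for $A$.\qed

\begin{lemma}\label{leaf}
Let $(\OO,\sigma)$ be a coadjoint orbit which is a nonsingular algebraic subset of $\g^*$. Let $\Lambda\subset\g^*$ be a linear subspace transverse to $\OO$. Assume that $V=\OO\cap\Lambda$ is compact and connected, and that $\sigma|_V$ is symplectic. Then $(V,\sigma|_V)$ is symplectomorphic to an algebraic leaf of $\{\cdot,\cdot\}_{\g}$.
\end{lemma}
\proof Write $\Lambda=\ker R$, where $R$ is a $c\times m$ matrix of rank $c$. For $x\in V$, transversality means that $RA(x)$ has rank $c$, and we have
$$T_xV=\{A\xi: RA\xi=0\}.$$

First we show that $G(x)=RA(x)R^t$ is invertible for $x\in V$. Suppose that $G\lambda=0$. Then $v=AR^t\lambda$ belongs to $T_xV$, and for every $A\xi\in T_xV$,
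$$\sigma(A\xi,v)=\xi^tAR^t\lambda=-(RA\xi)^t\lambda=0.$$
Since $\sigma|_V$ is nondegenerate, $v=0$. Hence $\lambda^tRA=0$, and so $\lambda=0$.

On the neighborhood $U=\{\det G\neq0\}$ of $V$ in $\g^*$ define
$$\Theta(x)=R^tG(x)^{-1}R\in\Lambda^2\g.$$
Differentiation gives $\partial\Theta/\partial x_k=-\Theta A_k\Theta$. This means that every $D_k$ is tangent to the graph of $\Theta$. The graph is therefore a Poisson submanifold. The projection identifies it with $U$, equipped with the Dirac bracket
$$P=A-AR^tG^{-1}RA.$$

Let $x\in V$. The image of $P(x)$ lies in the image of $A(x)$, and $RP=0$. Hence it is contained in $T_xV$. Conversely, if $RA\xi=0$, then $P\xi=A\xi$. Thus $\operatorname{im}P(x)=T_xV$, and the form induced by $P$ on $T_xV$ is the restriction of $\sigma$.

It follows that the graph $\tilde V$ of $\Theta|_V$ is a leaf symplectomorphic to $(V,\sigma|_V)$. By transversality $V$ is a nonsingular algebraic set. As $\Theta|_V$ is a regular map, $\tilde V$ is a nonsingular algebraic set too.\qed

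The next lemma provides a map to a coadjoint orbit with control of both the tangent bundle and the symplectic class.

Fix $n\geq1$. Identify $\mathfrak{u}(2n+1)^*$ with the space of Hermitian matrices of size $2n+1$. The orthogonal projections of rank $n$ form a coadjoint orbit $\Gr$, the Grassmannian of $n$-planes in $\C^{2n+1}$. Let $S$ be its tautological bundle. For every real $\lambda\neq0$ the set $\lambda\Gr$ is also a coadjoint orbit. Under multiplication by $\lambda$, its symplectic form corresponds to $\lambda$ times the form of $\Gr$. Since $H^2(\Gr;\R)$ is spanned by $c_1(S)$, the class of this form is $\kappa\lambda c_1(S)$, where $\kappa\neq0$ does not depend on $\lambda$.

\begin{lemma}\label{grass}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Then there are nonzero real numbers $\lambda_1,\ldots,\lambda_s$ and a smooth map
$$f:M\to W=\lambda_1\Gr\times\ldots\times\lambda_s\Gr$$
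with the following properties:\vspace*{1mm}\\
(a) the real vector bundles $f^*TW$ and $TM$ are stably isomorphic,\\
(b) $f^*[\sigma_W]=[\omega]$, where $\sigma_W$ is the symplectic form of $W$.
\end{lemma}
\proof Let $r:\widetilde K(M)\to\widetilde{KO}(M)$ be realification. It satisfies $r(\bar e)=r(e)$.

The classifying map $\Gr\to BU$ of $S$ is $(2n+1)$-connected. Hence for every $e\in\widetilde K(M)$ there is a smooth map $f_e:M\to\Gr$ with $[f_e^*S]=n+e$. Since $T\Gr\cong\bar S\otimes S^{\perp}$, the class of $f_e^*T\Gr$ in $K(M)$ is $(n+\bar e)(n+1-e)$. Its reduced real class is therefore
\begin{equation}\label{tangent}
r\big((n+1)\bar e-ne-\bar ee\big)=r(e)-r(\bar ee).
\end{equation}

Choose complex line bundles $L_1,\ldots,L_b$ whose Chern classes span $H^2(M;\R)$. As the first $2b$ components of $f$ take the maps $f_{[L_i]-1}$, each of them twice. The bundle $TM$ admits a complex structure, and so does $T\Gr$. Hence the reduced real class of $TM$, minus the contributions of these $2b$ components, equals $r(e_0)$ for some $e_0\in\widetilde K(M)$.

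Define $e_{j+1}=\bar e_je_j$. The ideal $\widetilde K(M)$ is nilpotent, so $e_l=0$ for some $l$. As the remaining components of $f$ take $f_{e_0},\ldots,f_{e_{l-1}}$. By (\ref{tangent}), they contribute
$$\sum_{j=0}^{l-1}\big(r(e_j)-r(e_{j+1})\big)=r(e_0).$$
This proves $(a)$, whatever the weights $\lambda_i$ are.

Give the last $l$ factors the weight $1$. The difference between $[\omega]$ and their contribution to $f^*[\sigma_W]$ can be written as $\kappa\sum_i\mu_ic_1(L_i)$ with $\mu_i\in\R$. Write each $\mu_i$ as a sum of two nonzero numbers, and use these as the weights of the two factors corresponding to $L_i$. Then $(b)$ holds.\qed

The last two lemmas concern equations. The first is a standard fact about trivial normal bundles.

\begin{lemma}\label{equations}
Let $V\subset X$ be nonsingular real algebraic sets. Assume that $V$ is compact and that its normal bundle in $X$ is trivial, of rank $c$. Then there are polynomial functions $F_1,\ldots,F_c,h$ on $X$ such that
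$$V=\{x\in X:F_1(x)=\ldots=F_c(x)=0,\ h(x)\neq0\}$$
and $dF_1,\ldots,dF_c$ are linearly independent at every point of $V$.
\end{lemma}
\proof Let $g_1,\ldots,g_k$ generate the ideal $I(V)$ in the ring of polynomial functions on $X$. Their differentials span the conormal bundle of $V$. Hence a smooth frame of this bundle can be written as $\sum_j\varphi_{ij}\,dg_j$, $i=1,\ldots,c$, with smooth functions $\varphi_{ij}$ on $V$. Approximate these functions uniformly by polynomials $p_{ij}$ and put $F_i=\sum_jp_{ij}g_j$. For close approximations, $dF_1,\ldots,dF_c$ form a frame of the conormal bundle.

Let $v\in V$. The quotient of the local ring of $X$ at $v$ by $(F_1,\ldots,F_c)$ is regular of dimension $\dim V$. In particular it is a domain. It maps onto the local ring of $V$ at $v$, which has the same dimension, so this map is an isomorphism. Therefore there is a polynomial $h_v$ such that
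$$h_v(v)\neq0,\qquad h_v\,I(V)\subset(F_1,\ldots,F_c).$$
This polynomial vanishes at every common zero of the $F_i$ outside $V$. By compactness, a finite sum $h$ of the squares $h_v^2$ is positive on $V$.\qed

In the following lemma we carry out the usual reduction of a polynomial system to a quadratic one, in such a way that the symplectic form is unchanged. Let $W$ be as in Lemma \ref{grass} and let $\h=(\mathfrak{u}(2n+1)^s)^*$ be its ambient space. We equip every $W\times\R^{2a}$ with the sum of $\sigma_W$ and the standard symplectic form.

\begin{lemma}\label{quadratic}
Let $F:\h\times\R^{2p}\to\R^c$ be a polynomial map such that $0$ is a regular value of $F|_{W\times\R^{2p}}$, and let $V$ be the zero-set of this restriction. Then there are $a\geq p$ and a polynomial map $F':\h\times\R^{2a}\to\R^{c'}$ such that:\vspace*{1mm}\\
(a) every component of $F'$ is the sum of a linear form on $\h$ and a polynomial of degree at most $2$ on $\R^{2a}$,\\
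(b) $0$ is a regular value of $F'|_{W\times\R^{2a}}$,\\
(c) the projection maps the zero-set of $F'|_{W\times\R^{2a}}$ diffeomorphically onto $V$ and preserves the restricted $2$-forms.
\end{lemma}
\proof Let $g$ be a polynomial in the variables already present. Adjoin a new pair $(u,u')$ of Darboux coordinates and the two equations
$$u-g=0,\qquad u'=0.$$
The new zero-set is a graph over the old one, and $0$ is still a regular value. The restricted form is unchanged because $u'=0$ on the zero-set. In the other equations we may now replace any occurrence of $g$ by $u$. This changes them by multiples of $u-g$, so it affects neither the zero-set nor regularity.

Apply this operation first to the coordinates of $\h$. After that, these coordinates occur only in linear equations. Next, whenever some equation contains a monomial of degree at least $3$, apply the operation to a monomial $g$ of degree $2$ dividing it. This lowers the degree of the chosen monomial and adds only equations of degree at most $2$. After finitely many steps $(a)$ holds.\qed

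\section{Proof of Theorem \ref{main}}\label{proofmain}

Most of the work is contained in the following statement.

\begin{theorem}\label{section}
Let $(M,\omega)$ be a closed connected symplectic manifold. Then there are a finite-dimensional real Lie algebra $\g$ with rational structure constants, a coadjoint orbit $\OO$ which is a nonsingular algebraic subset of $\g^*$, and a linear subspace $\Lambda\subset\g^*$ transverse to $\OO$, such that $\OO\cap\Lambda$ is a symplectic submanifold of $\OO$ symplectomorphic to $(M,\omega)$.
\end{theorem}
\proof We may assume that $\dim M=2n>0$. The construction has four steps.\vspace*{2mm}

\textit{Step 1: an algebraic model.} Let $f:M\to W\subset\h$ be given by Lemma \ref{grass}. The set $W$ is a compact nonsingular real algebraic set. Its homology with coefficients in $\mathbf{Z}/2$ is generated by products of complex Schubert varieties, which are real algebraic subsets. By Theorem \ref{ak}, we may identify $M$ with a nonsingular algebraic set
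$$V_0\subset W\times\R^p$$
whose projection to $W$ is homotopic to $f$. Let $y_1,\ldots,y_p$ be the coordinates on $\R^p$. By adjoining to them copies of the coordinates of $\h$, we may assume that $y:V_0\to\R^p$ is a smooth embedding. In particular, $p>2n$.\vspace*{2mm}

\textit{Step 2: the symplectic form.} By Lemma \ref{grass} $(b)$, the form $\omega-\sigma_W|_{V_0}$ is exact. Since $y$ is an embedding, there are smooth functions $\beta_1,\ldots,\beta_p$ on $V_0$ with
$$\omega=\sigma_W|_{V_0}+\sum_{i=1}^pd\beta_i\wedge dy_i.$$
Approximate each $\beta_i$ in the $\mathcal{C}^1$ topology by a polynomial $B_i(y)$ and put
$$\omega'=\sigma_W|_{V_0}+\sum_{i=1}^pdB_i\wedge dy_i.$$
The forms $(1-t)\omega+t\omega'$, $t\in[0,1]$, are closed and cohomologous. They are nondegenerate if the approximation is close enough. By Theorem \ref{moser}, $(V_0,\omega')$ is symplectomorphic to $(M,\omega)$.

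Equip $\R^{2p}$ with coordinates $(y,\eta)$ and the form $\sum_id\eta_i\wedge dy_i$. The graph
$$V_1=\{(x,y,\eta)\in W\times\R^{2p}:(x,y)\in V_0,\ \eta_i=B_i(y)\mbox{ for }i=1,\ldots,p\}$$
is a nonsingular algebraic set. The symplectic form of $W\times\R^{2p}$ restricts to $\omega'$ on it.\vspace*{2mm}

\textit{Step 3: equations.} By Lemma \ref{grass} $(a)$, the normal bundle of $V_1$ in $W\times\R^{2p}$ is stably trivial. Its rank is at least $2p-2n>2n=\dim V_1$, so it is trivial. Let $F_1,\ldots,F_c,h$ be given by Lemma \ref{equations}. Adjoin a pair $(u,u')$ of Darboux coordinates and consider in $W\times\R^{2p+2}$ the system
$$F_1=\ldots=F_c=0,\qquad uh-1=0,\qquad u'=0.$$
Its zero-set is exactly the graph of $(1/h,0)$ over $V_1$. The differentials of the equations are independent along this graph, and the restricted form is again $\omega'$.

Apply Lemma \ref{quadratic} to this system. We obtain a symplectic submanifold
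$$V_2\subset W\times\R^{2a}$$
which is symplectomorphic to $(M,\omega)$. It is the common zero-set of functions $F'_1,\ldots,F'_{c'}$ whose differentials on $W\times\R^{2a}$ are independent along $V_2$. Each $F'_j$ is the sum of a linear form on $\h$ and a polynomial of degree at most $2$ on $\R^{2a}$.\vspace*{2mm}

\textit{Step 4: the Lie algebra.} The polynomials of degree at most $2$ on $\R^{2a}$, constants included, form a Lie algebra $\q$ under the standard Poisson bracket. The evaluation map
$$\mathrm{ev}:\R^{2a}\to\q^*,\qquad \mathrm{ev}(z)(g)=g(z),$$
is a Poisson embedding. Its image is the graph of a polynomial map, so it is a nonsingular algebraic set. The Hamiltonian vector fields of the elements of $\q$ are affine, hence complete, and their flows include all translations. Therefore the image of $\mathrm{ev}$ is a coadjoint orbit, and $\mathrm{ev}$ is a symplectomorphism onto it.

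Put
$$\g=\mathfrak{u}(2n+1)^s\oplus\q,\qquad \OO=W\times\mathrm{ev}(\R^{2a})\subset\h\times\q^*=\g^*.$$
The structure constants of $\g$ are rational in the standard basis. Every $F'_j$ is an element of $\g$, and thus a linear form on $\g^*$. Let $\Lambda$ be the common kernel of these forms. Then $\OO\cap\Lambda$ is the image of $V_2$, and the intersection is transverse by the independence of the differentials.\qed

\noindent\textit{Proof of Theorem \ref{main}.} Take $\g$, $\OO$ and $\Lambda$ from Theorem \ref{section}. If $\dim\g$ is odd, replace them by $\g\oplus\R$, $\OO\times\{0\}$ and $\Lambda\times\R$. By Lemma \ref{jacobi}, $\{\cdot,\cdot\}_{\g}$ is a polynomial Poisson bracket of degree at most $7$, with rational coefficients, on the vector space $\g^*\times\Lambda^2\g$. By Lemma \ref{leaf}, it has an algebraic leaf symplectomorphic to $(M,\omega)$.\qed

\noindent\textit{Proof of Corollary \ref{complex}.} Let $V\subset\R^N$ be the leaf given by Theorem \ref{main}. It is connected and nonsingular, so it is irreducible. All Hamiltonian vector fields are tangent to $V$. Hence $I(V)$ is a Poisson ideal, and the Zariski closure $X$ of $V$ in $\C^N$ is a Poisson variety defined over $\R$, with $X(\R)=V$.

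The points where $X$ is singular or the bracket is degenerate form a Zariski closed subset $Z$, defined over $\R$ and without real points. Let $h$ be the sum of the squares of real polynomials defining $Z$. Then $h$ vanishes on $Z$ and is positive on $V$. Take $Y=X\setminus\{h=0\}$, and let $\Omega$ be the symplectic form of the bracket on $Y$.\qed

\section{Proof of Proposition \ref{surfaces}}\label{proofsurf}

We begin with the construction of cubic brackets. Every closed connected orientable surface is diffeomorphic to $F_0^{-1}(0)$, for some polynomial $F_0$ on $\R^3$ which has $0$ as a regular value (see \cite{Se}). Let $E$ be the space of polynomials on $\R^3$ of degree at most $\deg F_0$. On $\R^3\times E$ consider the Jacobian bracket
$$\{x_i,x_j\}=\sum_k\varepsilon_{ijk}\frac{\partial F}{\partial x_k}(x),$$
for which the coefficients of $F\in E$ are Casimir functions. This is a Poisson bracket, and $F_0^{-1}(0)\times\{F_0\}$ is an algebraic leaf. By multiplying $F_0$ by a constant we can give this leaf any positive area. By Theorem \ref{moser}, all symplectic structures on the surface are obtained in this way.

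Now apply the polynomial automorphism $(x,F)\mapsto(x,w)$ of $\R^3\times E$, where $w=F(x+\cdot)$. In the new coordinates $\partial F/\partial x_k(x)$ is the linear function $\partial_kw(0)$. The vector field $\partial/\partial x_i$ becomes the field $D_i$ with $D_ix_j=\delta_{ij}$ and $D_iw=\partial_iw$, whose components have degree at most $1$. The bracket takes the form
$$\{f,g\}=\sum_{i,j,k}\varepsilon_{ijk}\,\partial_kw(0)\,D_if\,D_jg,$$
so it has degree at most $3$. This proves the first assertion.

For the second one, let $V\subset\R^N$ be a compact two-dimensional algebraic leaf, of genus $\gamma$, of a bracket of degree at most $2$. Homogenize the bracket to degree $2$ by means of a new Casimir variable. A homogeneous quadratic bracket on $\C^{N+1}$ descends to $\C P^N$, so our bracket extends to $\C P^N$. The Zariski closure $X$ of $V$ in $\C P^N$ is an irreducible Poisson subvariety.

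By a theorem of Kaledin \cite{Ka}, the bracket of an integral Poisson variety in characteristic zero extends to its normalization $X^{\nu}$. We thus obtain a nonzero section $\pi$ of the anticanonical bundle on the smooth locus of $X^{\nu}$. Let $S\to X^{\nu}$ be a resolution of singularities, defined over $\R$, which is an isomorphism over the smooth locus. Then $V$ is an orientable connected component of $S(\R)$.

For every $\alpha\in H^0(S,kK_S)$, $k\geq1$, the product $\alpha\pi^k$ is a regular function on the smooth locus of $X^{\nu}$. It is constant because $X^{\nu}$ is normal and projective. Hence every plurigenus of $S$ is at most $1$, and the Kodaira dimension of $S$ is $-\infty$ or $0$.

In the first case $S$ is geometrically uniruled, and every orientable component of the real locus of such a surface has genus at most $1$ (Comessatti's theorem; see \cite{Co}, \cite{Ma}).

In the second case $S$ is obtained from its minimal model $S_0$, which is defined over $\R$, by blowing up real points and pairs of conjugate points. Blowing up a real point makes the component containing it nonorientable. Therefore $V$ is diffeomorphic to a component of $S_0(\R)$. The surface $S_0$ is K3, Enriques, abelian or bielliptic, so $\dim H_*(S_0(\C);\mathbf{Z}/2)\leq24$. The Smith--Thom inequality (see \cite{Ma}) gives
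$$2+2\gamma\leq\dim H_*(S_0(\R);\mathbf{Z}/2)\leq\dim H_*(S_0(\C);\mathbf{Z}/2)\leq24.$$
In both cases $\gamma\leq11$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AK} Akbulut, S., King, H.: \textit{Topology of Real Algebraic Sets}. MSRI Publ. 25, Springer, 1992.
\bibitem{Ba} Banecki, J.: Optimal embedding dimension in the Nash--Tognoli theorem. arXiv:2605.22928.
\bibitem{BT} Benedetti, R., Tognoli, A.: On real algebraic vector bundles. Bull. Sci. Math. 104 (1980), 89--112.
\bibitem{BCR} Bochnak, J., Coste, M., Roy, M.-F.: \textit{Real Algebraic Geometry}. Springer, 1998.
\bibitem{Co} Comessatti, A.: Sulla connessione delle superficie razionali reali. Ann. Mat. Pura Appl. 23 (1914), 215--283.
\bibitem{CFM} Crainic, M., Fernandes, R. L., M\u{a}rcu\c{t}, I.: \textit{Lectures on Poisson Geometry}. Grad. Stud. Math. 217, Amer. Math. Soc., 2021.
\bibitem{Di} Dirac, P. A. M.: Generalized Hamiltonian dynamics. Canad. J. Math. 2 (1950), 129--148.
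\bibitem{DI} Donato, P., Iglesias-Zemmour, P.: Every symplectic manifold is a (linear) coadjoint orbit. Canad. Math. Bull. 65 (2022), 345--360.
\bibitem{Go} Gompf, R.: A new construction of symplectic manifolds. Ann. of Math. 142 (1995), 527--595.
\bibitem{GT} Gotay, M. J., Tuynman, G. M.: $\R^{2n}$ is a universal symplectic manifold for reduction. Lett. Math. Phys. 18 (1989), 55--59.
\bibitem{Gr} Gromov, M.: \textit{Partial Differential Relations}. Springer, 1986.
\bibitem{GW} Gukov, S., Witten, E.: Branes and quantization. Adv. Theor. Math. Phys. 13 (2009), 1445--1518.
\bibitem{Ka} Kaledin, D.: Normalization of a Poisson algebra is Poisson. Proc. Steklov Inst. Math. 264 (2009), 70--73.
\bibitem{KL} Kutzschebauch, F., Loose, F.: Real analytic structures on a symplectic manifold. Proc. Amer. Math. Soc. 128 (2000), 3009--3016.
\bibitem{Ma} Mangolte, F.: \textit{Real Algebraic Varieties}. Springer, 2020.
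\bibitem{Mo} Moser, J.: On the volume elements on a manifold. Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem{Na} Nash, J.: Real algebraic manifolds. Ann. of Math. 56 (1952), 405--421.
\bibitem{Se} Seifert, H.: Algebraische Approximation von Mannigfaltigkeiten. Math. Z. 41 (1936), 1--17.
\bibitem{SW} \v{S}evera, P., Weinstein, A.: Poisson geometry with a 3-form background. Progr. Theoret. Phys. Suppl. 144 (2001), 145--154.
\bibitem{Ti} Tischler, D.: Closed 2-forms and an embedding theorem for symplectic manifolds. J. Differential Geom. 12 (1977), 229--235.
\bibitem{To} Tognoli, A.: Su una congettura di Nash. Ann. Scuola Norm. Sup. Pisa 27 (1973), 167--185.
\end{thebibliography}

\end{document}
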